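\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\vol{\operatorname{vol}}

\begin{document}
\title{On the number of algebraic integers of small house}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases}: algebraic integer, house, Perron number,
Schinzel--Zassenhaus problem, lattice points, discriminant.}
\thanks{{\em 2020 Mathematics Subject Classification}: 11R06, 11C08, 11P21.}

\begin{abstract}
We determine the growth of the number $A(d,T)$ of monic irreducible integer
polynomials of degree $d$ with all roots in $|x|\le T^{1/d}$, for
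$d^{1/4}\le T\le 2^d$. In particular,
\[
\log A(d,d^c)=
\begin{cases}
d^{2c+o(1)}, & \frac14\le c\le\frac12,\\[3pt]
\big(\frac{(2c-1)^2}{8c}+o(1)\big)\,d\log d, & c>\frac12 .
\end{cases}
\]
The same formulas count Perron numbers.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Main result}
The \emph{house} of an algebraic integer is the largest modulus of its
conjugates. A \emph{Perron number} is a real algebraic integer $\rho>1$ whose
other conjugates have modulus less than $\rho$. By Dimitrov's solution of the
Schinzel--Zassenhaus problem \cite{Dim}, a nonzero algebraic integer of degree
$d$ is either a root of unity or has house at least $2^{1/(4d)}$. We therefore
measure the house on the scale
\[
r=T^{1/d},\qquad T\ge 1,
\]
and keep this relation between $r$, $T$ and $d$ throughout.

Let $N(d,T)$ be the number of monic integer polynomials of degree $d$ with all
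roots in $|x|\le r$, and let $A(d,T)$ be the number of irreducible ones. There
are thus $dA(d,T)$ algebraic integers of degree $d$ and house at most $r$. Let
$\Pi(d,T)$ be the number of Perron numbers of degree $d$ that are at most $r$, a
quantity considered by Thurston \cite{Th}. Clearly
\begin{equation}\label{chain}
\Pi(d,T)\le A(d,T)\le N(d,T).
\end{equation}

In fixed degree the count is governed by a volume. Denote by $V_d$ the volume of
the set of monic real polynomials of degree $d$ with all roots in the unit disc.
The following is proved in \cite{AP,CH}.

\begin{theorem}[Akiyama--Peth\H{o}, Calegari--Huang]\label{fixed}
Fix $d\ge2$. As $T\to\infty$, both $A(d,T)$ and $N(d,T)$ are asymptotic to
$V_d\,T^{(d+1)/2}$.
\end{theorem}

Calegari and Huang also count Perron numbers of fixed degree. Fam's evaluation
of $V_d$ (see \cite{Fam,CH}) gives
\begin{equation}\label{fam}
\log V_d=-\tfrac12 d\log d+O(d).
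\end{equation}

Much less is known when the degree grows and the house tends to $1$. For $T=1$,
Boyd and Montgomery \cite{BM} showed that $\log N(d,1)$ has order $\sqrt d$.
Dubickas and Konyagin \cite{DK} proved that, for $T\ge2$ and $d$ large, at most
$T^{(1+\varepsilon)d}$ integer polynomials of degree $d$ have Mahler measure at
most $T$. This gives $\log N(d,d^c)\le(c+o(1))\,d\log d$ for $c>0$. Dubickas
studied polynomials of small house in \cite{Du1} and polynomials of integral
Mahler measure in \cite{Du2}. To our knowledge, no matching upper and lower
bounds have appeared for $T$ a positive power of $d$. Our main result provides
them.

\begin{theorem}\label{main}
Let $F$ be any of $\Pi$, $A$, $N$, and fix $c\ge\frac14$. As $d\to\infty$,
\[
\log F(d,d^c)=
\begin{cases}
d^{2c+o(1)}, & \frac14\le c\le\frac12,\\[3pt]
\Big(\dfrac{(2c-1)^2}{8c}+o(1)\Big)\,d\log d, & c>\frac12 .
\end{cases}
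\]
For $0\le c\le\frac14$ we have $\log N(d,d^c)=d^{1/2+o(1)}$.
\end{theorem}

We deduce this from a statement that is uniform in $T$. Here and below, all
constants implied by $O$, $\ll$ and $\gg$ are absolute.

\begin{theorem}\label{uniform}
Let $F$ be any of $\Pi$, $A$, $N$, and let $d$ be sufficiently large.
\begin{itemize}
\item[(a)] If $d^{1/4}\le T\le\sqrt d$, then
\[
T^2/\log d\ll\log F(d,T)\ll T^2\log^3d .
\]
\item[(b)] If $\sqrt d\le T\le 2^d$, and $n$ is the positive real solution of
$r^n\sqrt n=T$, then
\[
\log F(d,T)=\tfrac12\,n^2\log r+O(n).
\]
\end{itemize}
\end{theorem}

In (b) the quantity $n\log r$ tends to infinity with $d$, uniformly in $T$, so
the formula is an asymptotic equality in the whole range. It shows where
algebraic integers become exponentially numerous, and how far the count is from
the volume in Theorem~\ref{fixed}.

\begin{corollary}\label{cor}
Let $F$ be any of $\Pi$, $A$, $N$.
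\begin{itemize}
\item[(a)] For fixed $\lambda>0$ and $T=\sqrt d\,\exp(\lambda\sqrt{\log d})$, we
have $F(d,T)=e^{(\lambda^2+o(1))d}$.
\item[(b)] For $d$ sufficiently large and $d\le T\le2^d$,
\[
\log\frac{F(d,T)}{V_d\,T^{(d+1)/2}}=\frac{d\log^2d}{8\log T}+O(d).
\]
\end{itemize}
\end{corollary}

Thus, in the range of (b), the volume predicts the count within a factor
$e^{O(d)}$ exactly when $\log T$ is at least of order $\log^2d$. For
$\frac12<c<1$ and $T=d^c$ the volume tends to $0$ by \eqref{fam}, although the
count is superexponential.

We do not determine the growth of $A$ and $\Pi$ for $0<c<\frac14$; see
Remark~\ref{rest}.

\subsection{Key observation}\label{key}
The lower bound comes from polynomials with a long gap after the leading term.
Consider
\begin{equation}\label{model}
P(x)=x^d-G(x),\qquad G\in\BZ[x],\quad\deg G<m .
\end{equation}
By Rouch\'e's theorem, all roots of $P$ lie in $|x|<r$ once $|G|<T$ on $|x|=r$.
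A polynomial with $m$ terms of equal size can have maximum about $\sqrt m$ times
that size. So we expect about $Tr^{-j}/\sqrt m$ choices for the coefficient of
$x^j$, and about
\begin{equation}\label{heur}
\exp\Big(m\log\frac{T}{\sqrt m}-\frac{m^2}{2}\log r\Big)
\end{equation}
polynomials in all. It pays to increase $m$ as long as $Tr^{-m}/\sqrt m>1$, that
is, up to $m=n$. At that point the exponent in \eqref{heur} equals
$\frac12n^2\log r$. The volume corresponds to $m=d$. It is too small because it
includes $d-n$ further factors that are less than $1$.

The main point is that the special polynomials \eqref{model} already give the
right order of growth. A general polynomial $P=x^d+p_1x^{d-1}+\dots+p_d$ with
roots in $|x|\le r$ has no gap, and its coefficients can be exponentially large.
However, the function
\begin{equation}\label{defu}
u(x)=1-\frac{d\,P(x)}{xP'(x)}
\end{equation}
is bounded by $1$ on $|x|>r$. Its $k$-th Laurent coefficient is
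$-\frac kd(p_k-B_k)$, where $B_k$ depends only on $p_1,\dots,p_{k-1}$. By
Parseval's identity the differences $p_k-B_k$ lie in an explicit ellipsoid. When
the coefficients are chosen one at a time, the values of the centres $B_k$ play
no role in the upper bound.

This proves the upper bound for $T\ge\sqrt d$. For $T$ near $d^{1/4}$ the
ellipsoid allows too many choices of the first coefficients. There we use a
second ellipsoid, which comes from the fact that a nonzero discriminant has
absolute value at least $1$.

Counting polynomials through their power sums and Newton's identities goes back
to \cite{DK}; see also \cite{Du1,Du2}. The estimate behind \eqref{heur} is due to
Kashin \cite{Ka}.

\section{Preliminaries}

\subsection{Integer points in a sheared ellipsoid}
For $t>0$ put $\vartheta(t)=\sum_{j\in\BZ}e^{-tj^2}$. Comparison with an
integral and with a geometric series gives
\begin{equation}\label{theta}
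\vartheta(t)\le1+\sqrt{\pi/t}\quad(t>0),\qquad\quad
\vartheta(t)\le1+4e^{-t}\quad(t\ge1).
\end{equation}
By Poisson summation, for every real $b$,
\begin{equation}\label{shift}
\sum_{j\in\BZ}e^{-t(j-b)^2}
=\sqrt{\pi/t}\,\sum_{j\in\BZ}e^{-\pi^2j^2/t}\cos(2\pi jb)\le\vartheta(t).
\end{equation}
The next lemma is the usual Gaussian bound for lattice points in a ball (see
\cite{MO}), except that the centre of each coordinate may depend on the earlier
coordinates.

\begin{lemma}\label{count}
Let $w_1,\dots,w_m$ and $E$ be positive, and let $B_k:\BZ^{k-1}\to\BR$
$(1\le k\le m)$ be arbitrary functions. For every $t>0$, the number of
$(p_1,\dots,p_m)\in\BZ^m$ with
\[
\sum_{k=1}^m w_k\big(p_k-B_k(p_1,\dots,p_{k-1})\big)^2\le E
\]
is at most $e^{tE}\prod_{k=1}^m\vartheta(tw_k)$.
\end{lemma}

\begin{proof}
The number is at most
$e^{tE}\sum_{p\in\BZ^m}\prod_{k}e^{-tw_k(p_k-B_k)^2}$. Sum over $p_m$, then over
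$p_{m-1}$, and so on, applying \eqref{shift} each time.
\end{proof}

\subsection{Polynomials bounded on a circle}
We use two classical inequalities. \emph{Bernstein's inequality} states that
$\max|f'|\le m\max|f|$ for a trigonometric polynomial $f$ of degree at most $m$.
The \emph{Khatri--\v{S}id\'ak inequality} \cite{Kh,Si} states that centred,
jointly Gaussian real random variables $X_i$ satisfy
\[
\Pr\big(|X_i|\le b_i\text{ for all }i\big)\ge\prod_i\Pr\big(|X_i|\le b_i\big).
\]
The following lemma is a consequence of Kashin's volume estimate \cite{Ka}. We
include a proof.

\begin{lemma}\label{kashin}
There is an absolute constant $c_0>0$ such that, for $m\ge1$, $r\ge1$ and $Y>0$,
the number of $G\in\BZ[x]$ with $\deg G<m$ and $\max_{|x|=r}|G(x)|\le Y$ is at
least
\[
\big(c_0Y/\sqrt m\big)^m\,r^{-m^2/2}.
\]
\end{lemma}

\begin{proof}
Identify $y\in\BR^m$ with $y(z)=\sum_{j<m}y_jz^j$, and let $\|y\|$ be its maximum
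modulus on $|z|=1$. By Bernstein's inequality,
$\|y\|\le\max_{\zeta^{8m}=1}|y(\zeta)|+\frac\pi8\|y\|$. Hence
\[
\|y\|\le2\max_{\zeta^{8m}=1}|y(\zeta)| .
\]
Let $y$ be a standard Gaussian vector. The real and imaginary parts of the
values $y(\zeta)$ are $16m$ centred Gaussian variables of variance at most $m$.
By the Khatri--\v{S}id\'ak inequality, they all have modulus at most $\sqrt m$
with probability at least $(2/3)^{16m}$, and in that case $\|y\|\le\sqrt{8m}$.
The Gaussian density is at most $1$, so
\[
\vol\{y:\|y\|\le1\}\ge(2/3)^{16m}(8m)^{-m/2}.
\]
The real polynomials $G$ satisfying the conditions of the lemma form a symmetric
convex body $K\subset\BR^m$, whose volume is $Y^mr^{-m(m-1)/2}$ times the volume
above. Some translate of $\frac12K$ contains at least $2^{-m}\vol K$ integer
points. Subtracting one of these points from each of them gives equally many
integer points of $K$.
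\end{proof}

\section{Bounds for the coefficients and for the roots}

This section contains the two ellipsoids mentioned in Section~\ref{key} and a
construction of Perron numbers. We start with the ellipsoid given by
\eqref{defu}.

\begin{lemma}\label{first}
There are real polynomials $B_k(p_1,\dots,p_{k-1})$, depending only on $k$ and
$d$, with the following property. If $P=x^d+p_1x^{d-1}+\dots+p_d\in\BR[x]$ has
all its roots in $|x|\le r$, then
\[
\sum_{k=1}^d\Big(\frac{k}{d\,r^k}\Big)^2(p_k-B_k)^2\le1 .
\]
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the roots. For $|x|>r$ each number
$x/(x-\alpha_i)$ has real part greater than $\frac12$, and so does their mean
$S=xP'(x)/(dP(x))$. Hence $|S-1|<|S|$. So $u=1-1/S$ is holomorphic on $|x|>r$ and
satisfies $|u|<1$ there. Its expansion at infinity is
\[
\sum_{k\ge1}u_kx^{-k}
=-\frac{\sum_{k=1}^d\frac kd\,p_kx^{-k}}
{1+\sum_{k=1}^d\big(1-\frac kd\big)p_kx^{-k}} .
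\]
For $k\le d$ this shows that $u_k=-\frac kd(p_k-B_k)$, with $B_k$ as in the
statement. Parseval's identity on circles of radius decreasing to $r$ gives
$\sum_ku_k^2r^{-2k}\le1$.
\end{proof}

The second ellipsoid is a form of the energy inequality familiar from the
equidistribution of algebraic numbers of small height \cite{Bi,FRL}.

\begin{lemma}\label{second}
There are real polynomials $B'_k(p_1,\dots,p_{k-1})$, depending only on $k$, with
the following property. Let $d\ge3$, $1\le T\le d$ and $1\le m\le d$. If
$P=x^m+p_1x^{m-1}+\dots+p_m\in\BZ[x]$ has distinct roots, all in $|x|\le r$, then
\[
\sum_{k=1}^m k\,r^{-2k}(p_k-B'_k)^2\le23\,m\log d .
\]
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be the roots, and put $s_k=\sum_i\alpha_i^k$ and
$R=re^{1/d}$. Expanding the logarithm gives
\[
\sum_{k\ge1}\frac{s_k^2}{kR^{2k}}
=-\sum_{i,j}\log\Big|1-\frac{\alpha_i\overline{\alpha_j}}{R^2}\Big| .
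\]
For $i=j$ the modulus on the right is at least $1-e^{-2/d}\ge1/d$. For $i\ne j$
it is at least $|\alpha_i-\alpha_j|/R$, because $|1-a\bar b|\ge|a-b|$ in the unit
disc. The product $\prod_{i\ne j}|\alpha_i-\alpha_j|$ is a positive integer.
Therefore
\[
\sum_{k\ge1}\frac{s_k^2}{kR^{2k}}\le m\log d+m^2\log R
\le m(\log d+\log T+1)\le3m\log d .
\]
For $k\le m$ we have $R^{2k}\le e^2r^{2k}$, and Newton's identities give
$s_k=-k(p_k-B'_k)$. The lemma follows since $3e^2<23$.
\end{proof}

We now turn the polynomials \eqref{model} into minimal polynomials of Perron
numbers. We do this by adding a fixed polynomial whose modulus has a sharp peak
on the positive real axis.

\begin{lemma}\label{perron}
There are absolute constants $T_0$ and $C_0$ with the following property. Let
$T_0\le T\le2^d$, and let $m$ be an integer such that
\begin{equation}\label{hyp}
8\le m<d,\qquad Tr^{-m/2}\ge16\sqrt m .
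\end{equation}
Then
\[
\log\Pi(d,T)\ge m\log\frac{T}{\sqrt m}-\frac{m^2}{2}\log r-C_0m .
\]
\end{lemma}

\begin{proof}
(1) We first construct the peak. Put $q=\lfloor\sqrt{m/2}\rfloor$, so that
$q\ge2$ and $m/8\le q^2\le m/2$. For $1\le j\le q^2$ let
$a_j=2\lfloor T/(16qr^j)\rfloor$. By \eqref{hyp} the number inside the floor is
at least $1$, so
\[
\frac{T}{16q}\le a_jr^j\le\frac{T}{8q}.
\]
Define
\[
L(x)=\sum_{j=1}^qa_jx^j+\sum_{j=1}^qa_{qj}x^{qj},\qquad\rho_0=re^{-6/d}.
\]
Let $\rho_0\le\rho\le r$. All exponents $j$ occurring in $L$ are at most $d/2$,
so $a_j\rho^j\ge e^{-3}T/(16q)$. In particular,
\begin{equation}\label{Lsize}
e^{-3}T/8\le L(\rho)\le T/4 .
\end{equation}

Consider
\[
\phi(\theta)=\frac1{q^2}\sum_{j,j'=1}^q\big(1-\cos(j-j')\theta\big)
=1-\Big(\frac{\sin(q\theta/2)}{q\sin(\theta/2)}\Big)^2 .
\]
For $0\le\theta\le\pi/q$ we have $\phi(\theta)\gg(q\theta)^2$, because
$1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$. For $\pi/q\le\theta\le\pi$ we have
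$q\sin(\theta/2)\ge\sqrt2$, and so $\phi(\theta)\ge\frac12$. Thus
$\phi(\theta)\gg\min(1,q\theta)^2$ on $[0,\pi]$.

The difference $L(\rho)^2-|L(\rho e^{i\theta})|^2$ is a sum of nonnegative
contributions, one for each pair of terms of $L$. Keeping only the pairs that
come from the same sum in the definition of $L$, we find
\[
L(\rho)^2-|L(\rho e^{i\theta})|^2\gg T^2\big(\phi(\theta)+\phi(q\theta)\big).
\]
We use $\phi(\theta)$ if $q\theta\ge1$, and $\phi(q\theta)$ otherwise. Since
$q^2\ge m/8$, there is an absolute $c_1>0$ with
\begin{equation}\label{peak}
L(\rho)^2-|L(\rho e^{i\theta})|^2\ge c_1T^2\min(1,m|\theta|)^2
\qquad(|\theta|\le\pi).
\end{equation}

(2) Put $\varepsilon=\min(10^{-3},c_1/4)$ and $T_0=4/\varepsilon$. Let
$G\in\BZ[x]$ satisfy
\begin{equation}\label{G}
\deg G<m,\qquad\max_{|x|=r}|G(x)|\le\varepsilon T/8,
\end{equation}
and set
\[
Q(x)=L(x)+2+2xG(x),\qquad P(x)=x^d-Q(x).
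\]
Then $P$ is monic of degree $d$, and it is irreducible by Eisenstein's criterion
at $2$. As $r\le2$, we have $|Q-L|\le2+\varepsilon T/2\le\varepsilon T$ on
$|x|\le r$. By \eqref{Lsize},
\[
P(r)\ge\big(\tfrac34-\varepsilon\big)T>0,\qquad
P(\rho_0)\le\big(e^{-6}-\tfrac18e^{-3}+\varepsilon\big)T<0 .
\]
So $P$ has a root $\rho\in(\rho_0,r)$. It satisfies $\rho>1$, because
$\rho_0^d=e^{-6}T>1$.

(3) We show that $\rho$ is a Perron number. The function
\[
D(\theta)=|Q(\rho e^{i\theta})|^2-|L(\rho e^{i\theta})|^2
\]
is an even trigonometric polynomial of degree at most $m$, and
$|D|\le(\frac12\varepsilon+\varepsilon^2)T^2\le\varepsilon T^2$. We have
$D'(0)=0$, and Bernstein's inequality gives $|D''|\le m^2\varepsilon T^2$. Hence
\[
|D(\theta)-D(0)|\le2\varepsilon T^2\min(1,m|\theta|)^2 .
\]
Since $2\varepsilon<c_1$, comparison with \eqref{peak} gives
$|Q(\rho e^{i\theta})|<Q(\rho)=\rho^d$ for $0<|\theta|\le\pi$. The function
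$Q(x)/x^d$ vanishes at infinity, so by the maximum principle its modulus is less
than $1$ on $|x|>\rho$. Therefore $\rho$ is the only root of $P$ in
$|x|\ge\rho$, and it is simple because $P$ is irreducible.

Different polynomials $G$ give different minimal polynomials $P$. The lemma now
follows by counting the solutions of \eqref{G} with Lemma~\ref{kashin}.
\end{proof}

\section{Proof of the main theorem}

By \eqref{chain}, it suffices to bound $N$ from above and $\Pi$ from below. We
treat first the range $T\le\sqrt d$ and then the range $T\ge\sqrt d$. In this
section $d$ is larger than a suitable absolute constant.

\begin{theorem}\label{small}
\leavevmode
\begin{itemize}
\item[(a)] If $1\le T\le\sqrt d$, then
$\sqrt d\ll\log N(d,T)\ll(\sqrt d+T^2)\log^3d$.
\item[(b)] There is an absolute constant $T_1$ such that $\log\Pi(d,T)\gg T^2$
for $T_1\le T\le\sqrt{d/\log d}$.
\end{itemize}
\end{theorem}

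\begin{proof}
(a) Different partitions $d=k_1+\dots+k_s$ give different polynomials
$\prod_i(x^{k_i}-1)$. The logarithm of the number of partitions of $d$ has order
$\sqrt d$, which proves the lower bound.

For the upper bound, let $1\le m\le d$, and let $N_m$ be the number of monic
integer polynomials of degree $m$ with distinct roots, all in $|x|\le r$. We
apply Lemmas~\ref{count} and~\ref{second} with
\[
t=\Big(\frac1{\sqrt m}+\frac{r^{2m}}m\Big)\log d .
\]
Writing $\tau_k=tkr^{-2k}$, we obtain
\[
\log N_m\le23(\sqrt m+r^{2m})\log^2d+\sum_{k=1}^m\log\vartheta(\tau_k).
\]
Let $k_0=\lceil2\sqrt m\rceil$. Then $r^{2k_0}\le\exp(3\log d/\sqrt d)\le2$. For
$k\le k_0$ it follows that $\tau_k\ge1/(2\sqrt d)$, and so
$\log\vartheta(\tau_k)\ll\log d$ by \eqref{theta}. Next, $\tau_{k_0}$ and
$\tau_m$ are both at least $\log d$, and $\log\tau_k$ is concave in $k$. So for
$k_0\le k\le m$ we have $\tau_k\ge\log d$ and $\log\vartheta(\tau_k)\le4/d$.
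Finally, $r^{2m}=T^{2m/d}\le1+T^2m/d$ by convexity. Altogether,
\begin{equation}\label{sep}
\log N_m\ll\Big(\sqrt m+\frac md\,T^2\Big)\log^2d .
\end{equation}

Every polynomial counted by $N(d,T)$ can be written as $\prod_{j=1}^dP_j^{\,j}$,
where $P_j\in\BZ[x]$ is monic with distinct roots. The degrees $m_j=\deg P_j$
satisfy $\sum_jjm_j=d$. They describe a partition of $d$, so there are
$e^{O(\sqrt d)}$ choices for them. For each choice, $\sum_jm_j\le d$, and the
Cauchy--Schwarz inequality gives
\[
\sum_j\sqrt{m_j}\le\Big(\sum_jjm_j\Big)^{1/2}
\Big(\sum_{j\le d}\frac1j\Big)^{1/2}\ll\sqrt{d\log d}.
\]
Adding \eqref{sep} over the $j$ with $m_j>0$ proves (a).

(b) Let $m=\lfloor\delta T^2\rfloor$, where $0<\delta\le2^{-10}$ is an absolute
constant with $\frac12\log(1/\delta)\ge C_0+2$. Choose $T_1\ge T_0$ with
$\delta T_1^2\ge8$. Then $8\le m<d$, and
\[
m\log r\le\frac{T^2\log T}{d}\le1 .
\]
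Hence $Tr^{-m/2}\ge T/2\ge16\sqrt m$, and Lemma~\ref{perron} applies. It gives
\[
\log\Pi(d,T)\ge m\big(\tfrac12\log(1/\delta)-\tfrac12-C_0\big)\ge m\gg T^2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Part (a) follows from Theorem~\ref{small}, since $\Pi(d,T)$ is nondecreasing in
$T$.

For (b), let $\sqrt d\le T\le2^d$. The function $x\mapsto r^x\sqrt x$ increases
from $0$ and exceeds $T$ at $x=d$. So $n$ is well defined and $n<d$. Put
\[
v=n\log r,\qquad\kappa=d-n .
\]
The equation for $n$ gives
\begin{equation}\label{relations}
r^\kappa=\sqrt n,\qquad ve^{2v}=\frac{T^2\log T}{d}\ge\frac12\log d .
\end{equation}
Thus $v\to\infty$ with $d$, uniformly in $T$, and we may assume $v\ge6$. If
$T\le d$, then $n=dv/\log T\ge d/\log d$. If $T\ge d$, then
$r^\kappa\le\sqrt T$, so $\kappa\le d/2$. In summary,
\begin{equation}\label{nsize}
d/\log d\le n<d,\qquad\text{and}\qquad n\ge d/2\ \text{ if }\ T\ge d .
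\end{equation}

We begin with the lower bound. Let $m=\lfloor n\rfloor$. Then
$Tr^{-m/2}\ge e^{v/2}\sqrt n\ge16\sqrt m$, so Lemma~\ref{perron} applies. Since
$T/\sqrt m\ge r^n$ and $r\le2$, it gives
\[
\log\Pi(d,T)\ge\big(mn-\tfrac12m^2\big)\log r-C_0m=\tfrac12n^2\log r+O(n).
\]

For the upper bound we apply Lemmas~\ref{count} and~\ref{first} with $t=n$. By
\eqref{theta} and \eqref{relations},
\begin{equation}\label{sum}
\log N(d,T)\le n+\sum_{k=1}^d\ell_k,\qquad
\ell_k=\log\Big(1+\frac{2d}{k}\,r^{k-\kappa}\Big).
\end{equation}
For every $k$ we have
\begin{equation}\label{ell}
\ell_k\le\log(3d/k)+\max(k-\kappa,0)\log r .
\end{equation}
Moreover,
\begin{equation}\label{mainterm}
\sum_{k=1}^d\max(k-\kappa,0)\log r\le\big(\tfrac12n^2+n\big)\log r
\le\tfrac12n^2\log r+n .
\end{equation}
It remains to show that everything else contributes $O(n)$.

\smallskip
\noindent{\bf Case 1.} Suppose $n\ge d/2$. Then
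$\sum_{k\le d}\log(3d/k)\ll d\ll n$, so \eqref{ell} and \eqref{mainterm} suffice.

\smallskip
\noindent{\bf Case 2.} Suppose $n<d/2$, so that $\kappa>d/2$. There are at most
$n+1$ indices $k>\kappa$. For these we use \eqref{ell}, in which
$\log(3d/k)\le\log6$. For the other indices we use $\ell_k\le(2d/k)r^{k-\kappa}$.
This gives
\[
\sum_{\kappa/2<k\le\kappa}\ell_k\le\frac{8}{1-r^{-1}}
\le8\Big(1+\frac1{\log r}\Big)=8\Big(1+\frac nv\Big)\ll n .
\]
Since $r^{-\kappa/2}=n^{-1/4}$, it also gives
\[
\sum_{k\le\kappa/2}\ell_k\ll\frac{d\log d}{n^{1/4}}\ll n,
\]
where the last step uses \eqref{nsize}.

\smallskip
In both cases \eqref{sum} yields $\log N(d,T)\le\frac12n^2\log r+O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $c\le\frac12$ the assertions follow from Theorems~\ref{uniform}(a)
and~\ref{small}(a). Let $c>\frac12$ and $T=d^c$. By \eqref{nsize} we have
$\log n\sim\log d$, so \eqref{relations} gives
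\[
\kappa=\frac{\log n}{2\log r}\sim\frac{d}{2c}.
\]
Consequently
\[
\tfrac12n^2\log r\sim\frac c2\Big(1-\frac1{2c}\Big)^2d\log d
=\frac{(2c-1)^2}{8c}\,d\log d ,
\]
and Theorem~\ref{uniform}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) By \eqref{nsize},
$v=\log T-\frac12\log n=\lambda\sqrt{\log d}+O(\log\log d)$. Therefore
\[
\log F(d,T)\sim\tfrac12n^2\log r=\frac{d\,v^2}{2\log T}\sim\lambda^2d .
\]

(b) Here $n\ge d/2$, so $\kappa\log r=\frac12\log n=\frac12\log d+O(1)$.
Expanding $n^2=(d-\kappa)^2$ and using $\log T\ge\log d$, we get
\[
\tfrac12n^2\log r=\frac d2\log T-\frac d2\log d+\frac{d\log^2d}{8\log T}+O(d).
\]
By \eqref{fam} and $\log T\le d$, the first two terms on the right sum to
$\log(V_dT^{(d+1)/2})+O(d)$. Now apply Theorem~\ref{uniform}(b).
\end{proof}

\begin{remark}\label{rest}
For fixed $0<c<\frac14$ and $d$ large, Theorem~\ref{small} gives only
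\[
d^{2c}\ll\log\Pi(d,d^c)\le\log A(d,d^c)\ll\sqrt d\,\log^3d .
\]
We expect $2c$ to be the correct exponent, but we have not proved this. Any
proof must use irreducibility, because products of cyclotomic polynomials already
give $\log N(d,1)\gg\sqrt d$.
\end{remark}

\end{document}
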